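\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}

\title[Prym-Torelli theorem over the integers]
{Global Prym-Torelli theorem for double coverings over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Prym map for double coverings of curves of positive genus, with ramification divisor of degree at least $6$, is an immersion of moduli stacks over $\mathbf Z$. In particular such a covering is determined by its Prym variety over any field, including fields of characteristic $2$. The bound $6$ is optimal in every genus and every characteristic. In the same range, we also recover a singular integral double covering from its compactified Prym variety.
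\end{abstract}
\maketitle

\section{Introduction}
Let $\phi:C\to B$ be a double covering of nonsingular projective curves. We assume that $B$ has genus $g'>0$ and that the ramification divisor, that is the different, has degree $2n>0$. The kernel $P(\phi)$ of the norm map is an abelian variety of dimension $d=g'-1+n$ with a polarization of degree $4^{g'}$ (\cite{Mu2}). The definition makes sense in families and in characteristic $2$, where the ramification is wild and the polarization is inseparable (see Section~\ref{s:prop}, and \cite{AC} for a general theory). It gives a morphism
$$
P:\mathcal R=\mathcal R_{g',2n}\longrightarrow\mathcal A
$$
over $\mathbf Z$ from the moduli stack of coverings to the moduli stack of polarized abelian varieties, called the Prym map. Its generic injectivity over $\mathbf C$ was studied in \cite{NR}, \cite{MP}, \cite{MN} and \cite{NO1}. There are two global results.

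\begin{theorem}\label{known}
Assume that $n\geq3$.
\begin{enumerate}
\item {\rm (Ikeda \cite{I})} If $g'=1$, the Prym map is injective over any algebraically closed field of characteristic $\neq2$.
\item {\rm (Naranjo and Ortega \cite{NO2})} For any $g'>0$, the Prym map over $\mathbf C$ is injective and has injective differential.
\end{enumerate}
\end{theorem}

Our main result removes all hypotheses on the ground field and strengthens the conclusion. By an immersion we mean an isomorphism onto a locally closed substack.

\begin{theorem}[Theorem~\ref{immersion} and Proposition~\ref{sharp}]\label{main}
For $g'>0$ and $n>0$, the following conditions are equivalent.
\begin{enumerate}
\item $n\geq3$.
\item The Prym map is an immersion of stacks over $\mathbf Z$.
\item The Prym map is injective on isomorphism classes over at least one algebraically closed field.
\end{enumerate}
\end{theorem}

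The next statements are formal consequences of condition (2).

\begin{corollary}
Assume that $g'>0$ and $n\geq3$. For any scheme $S$ and any $\phi_1,\phi_2\in\mathcal R(S)$, the map
$$
\Isom_S(\phi_1,\phi_2)\longrightarrow\Isom_S(P(\phi_1),P(\phi_2))
$$
to the set of polarized isomorphisms is bijective. If a polarized abelian variety over a field $K$ becomes the Prym variety of an object of $\mathcal R$ over $\overline K$, then it is the Prym variety of a unique object of $\mathcal R(K)$.
\end{corollary}

Even over $\mathbf C$, Theorem~\ref{main} adds two assertions to Theorem~\ref{known}: the automorphism groups agree, and the image is locally closed. The behavior in characteristic $2$ differs from the case $g'=0$. There the Prym map is the Torelli map for hyperelliptic curves of genus $g$, and Landesman \cite{La} showed that its differential has a kernel of dimension $g-2$.

The reconstruction of the covering does not need $C$ to be nonsingular. If $C$ is an integral curve of arithmetic genus $2g'-1+n$, the kernel of the norm map is a commutative group scheme $P$. It is open in the compactified Prym variety $\overline P$, which carries a theta sheaf $\mathcal L$.

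\begin{theorem}[Theorem~\ref{torelli}]\label{mainsing}
Over an algebraically closed field, let $\phi:C\to B$ be a finite morphism of degree $2$ from an integral curve to a nonsingular projective curve of positive genus. If $n\geq3$, then $\phi$ is determined by the group scheme $P$ together with its polarized compactification $(\overline P,\mathcal L)$.
\end{theorem}

Here the singularities are arbitrary and $\phi$ may be inseparable. The normalization of $C$ may have $0$, $2$ or $4$ branch points, in which case its own Prym variety need not determine it.

The proofs start from the base locus of $|\mathcal L|$, which was described in \cite{I} and \cite{NO1} in the settings of Theorem~\ref{known}. We take from \cite{NO2} the idea of dividing it by the kernel of the polarization. The quotient is a sum of $n-2$ copies of $C$. In \cite{NO2} the curve is obtained from the birational class of this quotient by the extended Torelli theorem of Martens and Ran (\cite{Ma}, \cite{Ran}). Instead we use the Gauss map, in the tradition of Andreotti \cite{An}, to show that $C$ is the only curve which occurs as a summand of the quotient (Proposition~\ref{summand}). This argument works in any characteristic and in a group which is not complete. It also applies to a component of a degenerating curve, and so it controls the boundary of $\mathcal R$ without any classification of degenerate wild coverings. The use of a valuative criterion for immersions follows \cite{La}.

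Section~\ref{s:prop} sets up Prym varieties in any characteristic. The theorems are deduced in Section~\ref{s:proof} from the results of the later sections. Section~\ref{s:lin} determines the base scheme of $|\mathcal L|$, and Section~\ref{s:gauss} treats its Gauss map. Section~\ref{s:key} contains the three key Propositions, on summands, on first order deformations and on good reduction.

Unless another base is specified, the ground field $k$ is algebraically closed of arbitrary characteristic.

\section{Properties of double coverings and Prym varieties}\label{s:prop}
By a double covering we mean a finite morphism $\phi:C\to B$ of degree $2$, where $C$ is an integral curve and $B$ is a nonsingular projective curve of genus $g'>0$. We call it nonsingular if $C$ is so. An isomorphism of coverings is a compatible pair of isomorphisms of the two curves. The exact sequence
\begin{equation}\label{eta}
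0\longrightarrow\mathcal O_B\longrightarrow\phi_*\mathcal O_C\longrightarrow\eta^\vee\longrightarrow0
\end{equation}
defines an invertible sheaf $\eta$. We set $n=\deg\eta$ and assume that $n>0$. The arithmetic genus of $C$ is $g=2g'-1+n$. We write
$$
d=g'-1+n,\qquad m=n-2,\qquad\mathcal F=\omega_B\otimes\eta,
$$
and we denote by $C^\circ$ the nonsingular locus of $C$.

Locally $\phi_*\mathcal O_C=\mathcal O_B[y]/(y^2-sy+t)$, and $y\mapsto s-y$ defines an involution $\sigma$ of $C$. For $x\in C^\circ$ we have $\phi^*\phi(x)=x+\sigma(x)$. The involution is trivial exactly when $\phi$ is inseparable. This does not happen for nonsingular $C$, because $g>g'$.

\begin{lemma}\label{F}
\begin{enumerate}
\item $\omega_C\cong\phi^*\mathcal F$, and $H^0(B,\mathcal F)\subset H^0(C,\omega_C)$ is the annihilator of $H^1(B,\mathcal O_B)\subset H^1(C,\mathcal O_C)$.
\item If $n\geq3$, then $|\mathcal F|$ embeds $B$ in $\mathbf P^{d-1}$. Any $n-1$ distinct points of $B$ are linearly independent, and $n$ distinct points are dependent only if their sum is in $|\eta|$.
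\end{enumerate}
\end{lemma}
\begin{proof}
Applying $\mathcal Hom(-,\omega_B)$ to \eqref{eta}, we get
\begin{equation}\label{omega}
0\longrightarrow\mathcal F\longrightarrow\phi_*\omega_C\longrightarrow\omega_B\longrightarrow0.
\end{equation}
The functional $u+vy\mapsto v$ generates the dual of $\phi_*\mathcal O_C$ as a module over $\phi_*\mathcal O_C$, so $\phi^*\mathcal F\to\omega_C$ is an isomorphism. The rest of (1) is Serre duality. For an effective divisor $E$ on $B$ we have $h^1(\mathcal F(-E))=h^0(\eta^\vee(E))$, which gives (2).
\end{proof}

An effective divisor on $C^\circ$ is called simple if it contains no fiber $\phi^*b$. The next observation goes back to \cite{Mu2}, and is used in the same way in \cite{NO2}.

\begin{lemma}\label{simple}
If $D$ is simple, then $\phi_*\mathcal O_C(D)/\mathcal O_B$ is invertible of degree $\deg D-n$. Assume moreover that $\deg D<n$, and that $\mathcal O_C(D')\cong\mathcal O_C(D)\otimes\phi^*\alpha$ with $D'$ effective and $\alpha\in\Pic^0(B)$. Then $\alpha$ is trivial and $D'=D$.
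\end{lemma}
\begin{proof}
The section $1$ of $\phi_*\mathcal O_C(D)$ vanishes at $b$ if and only if $\phi^*b\leq D$. So the quotient is invertible, and its degree is given by the Riemann-Roch theorem. If this degree is negative, then $h^0(C,\mathcal O_C(D)\otimes\phi^*\alpha)=h^0(B,\alpha)$.
\end{proof}

Let $J(C)=\Pic^0(C)$, and let $P$ be the scheme-theoretic kernel of the norm map $N:J(C)\to J(B)$.

\begin{lemma}\label{prym}
The homomorphism $\phi^*:J(B)\to J(C)$ is a closed immersion. Let $q:J(C)\to Q$ be its cokernel. Then $\lambda=q|_P:P\to Q$ is faithfully flat with kernel $K(P)=\phi^*J(B)[2]$. If $C$ is nonsingular, then $P$ is an abelian variety, $Q$ is its dual, and $\lambda$ is the restriction of the principal polarization of $J(C)$.
\end{lemma}
\begin{proof}
The map $\phi^*$ is injective on points by Lemma~\ref{simple} for $D=0$, and on tangent vectors because $H^0(\eta^\vee)=0$. Since $N\circ\phi^*=2$, the addition $P\times J(B)\to J(C)$ is the base change of the isogeny $[2]$ of $J(B)$ by $N$. This proves the assertion on $\lambda$. If $C$ is nonsingular, then $N$ is dual to $\phi^*$. The dual of the exact sequence $0\to J(B)\to J(C)\to Q\to0$ of abelian varieties is exact, so $P=Q^\vee$ and the inclusion of $P$ is dual to $q$.
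\end{proof}

Thus $Q$ is a smooth connected commutative group of dimension $d$. By Lemma~\ref{F} its space of invariant $1$-forms is $H^0(B,\mathcal F)$, so $\mathbf P^{d-1}$ is the space of tangent directions at any point of $Q$. We fix $x_0\in C^\circ$ and set
$$
a:C^\circ\to Q;\ x\mapsto q(\mathcal O_C(x-x_0)),\qquad
a_j:(C^\circ)^j\to Q;\ (x_i)\mapsto\sum_i a(x_i).
$$
Let $Y_j\subset Q$ be the closure of the image of $a_j$, and let $Y_0=\{0\}$.

\begin{lemma}\label{abel}
Assume that $n\geq3$.
\begin{enumerate}
\item If $j<n$ and $\phi(x_1),\dots,\phi(x_j)$ are distinct, then the differential of $a_j$ at $(x_i)$ is injective, and its projectivized image is the span $\langle\phi(x_1),\dots,\phi(x_j)\rangle$. In particular $\dim Y_j=j$.
\item $a$ is injective and birational onto $Y_1$. It is a closed immersion if $C$ is nonsingular.
\item If $\sigma\neq\mathrm{id}$, then $a\circ\sigma-a$ is not constant.
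\end{enumerate}
\end{lemma}
\begin{proof}
The pull-back by $a$ of the invariant form $w\in H^0(B,\mathcal F)$ is $\phi^*w\in H^0(C,\omega_C)$. So the differential of $a$ at $x$ is the evaluation at $\phi(x)$, and (1) follows from Lemma~\ref{F}. By Lemma~\ref{simple} the map $a$ is injective, and together with (1) this gives (2). If $a\circ\sigma-a$ is constant, then for general $x,x'$ the simple divisors $x+\sigma(x')$ and $\sigma(x)+x'$ have the same image in $Q$. They are equal by Lemma~\ref{simple}, so $\sigma=\mathrm{id}$.
\end{proof}

Let $\overline J$ be the projective scheme of torsion free sheaves $L$ of rank $1$ on $C$ with $\chi(L)=\chi(\mathcal O_C)$ (\cite{AK}). The curve $C$ lies on the nonsingular surface $\mathbf P(\phi_*\mathcal O_C)$. By \cite{AIK} this implies that $\overline J$ is integral, and that the Hilbert schemes of points on $C$ are irreducible. The norm extends to $\overline J$ by $N(L)=\det(\phi_*L)\otimes\eta$, and we define $\overline P$ to be the scheme $N^{-1}(0)\subset\overline J$.

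For $\delta\in\Pic^{g-1}(C)$, the inverse of the determinant of the cohomology of $L\otimes\delta$ is an invertible sheaf $\Theta_\delta$ on $\overline J$. It has a canonical section $\theta$, which vanishes where $h^0(L\otimes\delta)>0$. We denote by $W_\delta\subset J(C)$ the zero scheme of $\theta$ in $J(C)$, and we set $\mathcal L_\delta=\Theta_\delta|_{\overline P}$. If $C$ is nonsingular, then $\overline P=P$. In this case any invertible sheaf which represents $\lambda$ is a translate of a given one, so it has the form $\mathcal L_\delta$.

Finally we fix the moduli stacks. An object of $\mathcal R$ over a scheme $S$ is a finite locally free morphism $C\to B$ of degree $2$ of smooth proper curves over $S$, whose geometric fibers are connected of genus $g$ and $g'$ respectively. An object of $\mathcal A$ is an abelian scheme of relative dimension $d$ with a polarization of degree $4^{g'}$. Both are Deligne-Mumford stacks of finite type over $\mathbf Z$. By Lemma~\ref{prym} the norm map of an object of $\mathcal R$ is smooth and surjective with connected kernel on each geometric fiber. So its kernel is an abelian scheme, and we obtain the Prym map $\mathcal R\to\mathcal A$.

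\section{Proof of Main theorems}\label{s:proof}
We begin with the reconstruction of a single covering.

\begin{theorem}\label{torelli}
Let $\phi_i:C_i\to B_i$ $(i=1,2)$ be double coverings with $\deg\eta_i\geq3$. Let $f:\overline P_1\to\overline P_2$ be an isomorphism which restricts to an isomorphism of group schemes $P_1\to P_2$, and which satisfies $f^*\mathcal L_{\delta_2}\cong\mathcal L_{\delta_1}$ for some $\delta_1,\delta_2$. Then $\phi_1\cong\phi_2$. If the coverings are nonsingular, then $f$ is induced by exactly one isomorphism of coverings.
\end{theorem}
\begin{proof}
The two coverings have the same $g'$ and $n$, since $h^0(\overline P,\mathcal L_\delta)=2^{g'}$ by Lemma~\ref{span} and $\dim P=g'-1+n$. The isomorphism $f$ preserves the base schemes of the linear systems. By Lemma~\ref{stab} it maps $K(P_1)$ onto $K(P_2)$, so it induces an isomorphism $\bar f:Q_1\to Q_2$. By Lemma~\ref{base}, $\bar f$ maps $Y_m(\phi_1)$ onto a translate of $Y_m(\phi_2)$. Since $Y_1+Y_{m-1}$ is dense in $Y_m$, Proposition~\ref{summand} shows that $\bar f$ maps $Y_1(\phi_1)$ onto a translate of $Y_1(\phi_2)$. By Lemma~\ref{abel} there are a birational map $u:C_1\dashrightarrow C_2$ and a point $z\in Q_2$ such that
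\begin{equation}\label{u}
\bar f(a(x))=a(u(x))+z
\end{equation}
for general $x\in C_1$. We compare the tangent directions of both sides. The projective transformation given by the differential of $\bar f$ restricts to an isomorphism $v:B_1\to B_2$ with $v\circ\phi_1=\phi_2\circ u$.

We show that $u$ is an isomorphism. For a double covering $\phi$, let $\tilde\phi:\tilde C\to B$ be its normalization, and define $\tilde\eta$ and $\tilde{\mathcal F}$ as before. Then $\eta^\vee=\tilde\eta^\vee(-\Delta)$ for an effective divisor $\Delta$ on $B$, and $\phi_*\mathcal O_C$ is the inverse image of this sheaf in $\tilde\phi_*\mathcal O_{\tilde C}$. So $C$ is determined by $\tilde\phi$ and $\Delta$. We have $\omega_{\tilde C}\cong\tilde\phi^*\tilde{\mathcal F}$ as in Lemma~\ref{F}, and $\mathcal F=\tilde{\mathcal F}(\Delta)$ is globally generated. Hence the pull-backs by $a$ of the invariant forms on $Q$ generate the sheaf $\omega_{\tilde C}(\tilde\phi^*\Delta)$ of rational differentials. By \eqref{u} these pull-backs correspond under $u$. Therefore $v(\Delta_1)=\Delta_2$, and $(u,v)$ is an isomorphism of coverings.

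Assume that the coverings are nonsingular. By \eqref{u}, $(u,v)$ induces $\bar f$ on $Q_1$. The map which it induces on $P_1$ differs from $f$ by a homomorphism from the abelian variety $P_1$ to the finite group scheme $K(P_2)$, so it equals $f$. For the uniqueness, let $(u,v)$ be an automorphism of $\phi$ which acts trivially on $P$, hence on $Q$. Then $a\circ u-a$ is constant, and the tangent directions give $\phi\circ u=\phi$. So $v=\mathrm{id}$ and $u\in\{\mathrm{id},\sigma\}$, and $u=\mathrm{id}$ by Lemma~\ref{abel}~(3).
\end{proof}

\begin{theorem}\label{immersion}
If $g'>0$ and $n\geq3$, then the Prym map $\mathcal R\to\mathcal A$ is an immersion over $\mathbf Z$.
\end{theorem}
\begin{proof}
Let $S\to\mathcal A$ be an \'etale morphism from an affine scheme, and set $T=\mathcal R\times_{\mathcal A}S$. It is enough to show that $T\to S$ is an immersion. By the uniqueness in Theorem~\ref{torelli}, the geometric points of $T$ have no nontrivial automorphisms, so $T$ is an algebraic space. By the existence, $T\to S$ is injective on geometric points. It is unramified by Proposition~\ref{tangent}. Hence it is a monomorphism of finite type. In particular it is separated and quasi-finite, and $T$ is a scheme.

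By Zariski's main theorem, $T$ is a dense open subscheme of a scheme $\overline T$ with a finite morphism $\pi:\overline T\to S$. We claim that $\pi(\overline T\setminus T)$ does not meet $\pi(T)$. Suppose that $t\in\overline T\setminus T$ and $\pi(t)\in\pi(T)$. We choose a complete discrete valuation ring $R$ with algebraically closed residue field, and a morphism $h:\Spec R\to\overline T$ which sends the generic point into $T$ and the closed point to $t$. Then $\pi\circ h$ gives a polarized abelian scheme over $R$, both of whose fibers are Prym varieties.

By Proposition~\ref{reduction}, after a finite extension of $R$, the covering at the generic point extends to an object of $\mathcal R(R)$. An isomorphism between the generic fibers of two polarized abelian schemes extends over $R$. So we get an $S$-morphism $\Spec R\to T$ which agrees with $h$ at the generic point. It equals $h$ because $\pi$ is separated, and this contradicts $t\notin T$.

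Thus $T=\pi^{-1}(S')$ for the open set $S'=S\setminus\pi(\overline T\setminus T)$. The morphism $T\to S'$ is a finite monomorphism, hence a closed immersion.
\end{proof}

The following completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{sharp}
If $g'>0$ and $n\in\{1,2\}$, then the Prym map has a fiber of positive dimension in every characteristic.
\end{proposition}
\begin{proof}
Let $\mathcal H=\mathcal R$ if $g'=1$, and let $\mathcal H\subset\mathcal R$ be the substack where $B$ is hyperelliptic if $g'>1$. Over $\mathbf C$ the general fibers of $\mathcal H\to\mathcal A$ have positive dimension. For $g'=1$ this holds because $2n>n(n+1)/2$, and for $g'>1$ it is \cite[Theorem~1.2]{NO2}. The locus where the Prym map is not quasi-finite is closed. So it suffices to show that $\mathcal H$ is flat and surjective over $\mathbf Z$.

The obstruction to lifting $\phi$ to a given infinitesimal deformation of $B$ lies in $H^1(C,\phi^*T_B/T_C)$, which vanishes since the sheaf has finite support. The stacks of curves of genus $1$ and of hyperelliptic curves are smooth over $\mathbf Z$ (see \cite[Section~2]{La} for the latter). Hence $\mathcal H$ is smooth over $\mathbf Z$.

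It remains to find a covering of a given $B$ with the given $n$, and this is clear in characteristic $\neq2$. In characteristic $2$, let $t$ be a local parameter at a point $b\in B$. Every class in $H^1(B,\mathcal O_B)$ is represented by a polar part at $b$, and Frobenius plus the identity is surjective on this space. So there is a rational function $r$, regular outside $b$, which has the same polar part as $t^{1-2n}+h^2+h$ for some $h\in k((t))$. The nonsingular model of $y^2+y=r$ has different of degree $2n$.
\end{proof}

\section{Linear system of polarization divisors}\label{s:lin}
From now on we assume that $n\geq3$. In this section and the next, $C$ may be singular.

\begin{lemma}\label{h0}
$H^0(\overline J,\Theta_\delta)$ is one-dimensional, spanned by $\theta$.
\end{lemma}
\begin{proof}
A general $M\in\Pic^g(C)$ has $h^0(M)=1$ and $h^1(M)=0$. Consider the morphism $C\to\overline J$ given by $x\mapsto M\otimes\mathcal I_x\otimes\delta^\vee$, where $\mathcal I_x$ is the ideal of $x$. The cohomology of the family $M\otimes\mathcal I_x$ is computed by the complex $H^0(M)\otimes\mathcal O_C\to M$. So $\Theta_\delta$ pulls back to $M$, and $\theta$ pulls back to a generator of $H^0(M)$. For any section $s$ of $\Theta_\delta$, the rational function $s/\theta$ is therefore constant on this curve. It follows that $s/\theta$ is invariant under the translation by $\mathcal O_C(x-x')$ for all $x,x'\in C^\circ$. These points generate $J(C)$, so $s/\theta$ is constant.
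\end{proof}

For nonsingular coverings in characteristic $\neq2$, the next lemma is due to Mumford \cite{Mu2}.

\begin{lemma}\label{span}
We have $h^0(\overline P,\mathcal L_\delta)=2^{g'}$, and as schemes
$$
P\cap\Bs|\mathcal L_\delta|=P\cap\bigcap_{\alpha\in\Pic^0(B)}W_{\delta\otimes\phi^*\alpha}.
$$
\end{lemma}
\begin{proof}
The morphism $\mu:\overline P\times J(B)\to\overline J$ given by $(L,\alpha)\mapsto L\otimes\phi^*\alpha$ is the base change of $[2]:J(B)\to J(B)$ by $N$. For $L\in\overline J$, the pull-back of $\Theta_\delta$ by $\alpha\mapsto L\otimes\phi^*\alpha$ is the inverse determinant of the cohomology of $\phi_*(L\otimes\delta)\otimes\alpha$. It represents twice the principal polarization of $J(B)$. It is unchanged if we replace $\phi_*(L\otimes\delta)$ by $\mathcal O_B\oplus(N(L)\otimes\det\phi_*\delta)$, which has the same class in the Grothendieck group of $B$. As $\overline J$ is reduced, the resulting morphism $\overline J\to\Pic(J(B))$ factors through $N$, so it is constant on $\overline P$. Hence
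$$
\mu^*\Theta_\delta\cong\mathcal L_\delta\boxtimes\mathcal M,
$$
where $\mathcal M$ represents twice the principal polarization. Set $V=H^0(\overline P,\mathcal L_\delta)$ and $\mathcal G=N_*\Theta_\delta$. Flat base change gives $[2]^*\mathcal G\cong V\otimes\mathcal M$. Since $\deg[2]=4^{g'}$ and $\chi(\mathcal M)=2^{g'}$, we have $\chi(\mathcal G)=2^{-g'}\dim V$.

We show that $\mathcal G$ has no higher cohomology. Otherwise let $i>0$ be the largest integer such that $H^i(\mathcal G\otimes\beta)\neq0$ for some $\beta\in\Pic^0(J(B))$. The bundle $\mathcal E=[2]_*\mathcal O$ is self-dual, so it surjects onto $\mathcal O$ with kernel $(\mathcal E/\mathcal O)^\vee$. This kernel is associated with a representation of the commutative group scheme $J(B)[2]$, so it is an iterated extension of members of $\Pic^0(J(B))$. Hence $H^i(\mathcal G\otimes\beta)$ is a quotient of
$$
H^i(\mathcal G\otimes\beta\otimes\mathcal E)=V\otimes H^i(\mathcal M\otimes[2]^*\beta)=0,
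$$
a contradiction. Now Lemma~\ref{h0} gives $\chi(\mathcal G)=1$, that is $\dim V=2^{g'}$.

Let $V_0\subset V$ be the image of the nonzero linear map $H^0(\mathcal M)^\vee\to V$ defined by $\mu^*\theta$. It is spanned by the restrictions of $\mu^*\theta$ to the fibers $\overline P\times\{\alpha\}$, so it remains to prove $V_0=V$. Let $x$ be a point of $J(B)[2]$ with values in an Artinian local $k$-algebra $R$. The descent datum for $\mathcal G$ gives an isomorphism $t_x^*(V\otimes\mathcal M)_R\to(V\otimes\mathcal M)_R$ which preserves $\mu^*\theta$. Since $t_x^*\mathcal M_R\cong\mathcal M_R$, it is the tensor product of such an isomorphism with an automorphism of $V\otimes R$. This automorphism must preserve $V_0\otimes R$. Thus $V_0\otimes\mathcal M$ descends to a subbundle of $\mathcal G$. Its Euler characteristic $2^{-g'}\dim V_0$ is an integer, so $V_0=V$.
\end{proof}

The scheme $\bigcap_\alpha W_{\delta\otimes\phi^*\alpha}$ is invariant under the smooth group $\phi^*J(B)$. So it equals $q^{-1}(Z_\delta)$ for a closed subscheme $Z_\delta\subset Q$, and
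\begin{equation}\label{Z}
P\cap\Bs|\mathcal L_\delta|=\lambda^{-1}(Z_\delta).
\end{equation}
We use the following theorem of Raynaud \cite[Section~1]{Ra}, which holds in any characteristic (for $g'=1$ it follows from \cite{At}): if $\mathcal V$ is a semistable bundle of rank $2$ on $B$ with $\chi(\mathcal V)=0$, then $H^0(\mathcal V\otimes\alpha)=0$ for general $\alpha\in\Pic^0(B)$.

\begin{lemma}\label{base}
The scheme $Z_\delta$ is generically reduced, and its support is a translate of $Y_m$.
\end{lemma}
\begin{proof}
For the support we argue as in \cite{NO1}. A point $L\in J(C)$ lies over $Z_\delta$ if and only if $\mathcal V=\phi_*(L\otimes\delta)$ satisfies $h^0(\mathcal V\otimes\alpha)>0$ for all $\alpha$. By Raynaud's theorem this forces $\mathcal V$ to contain an invertible sheaf $A$ of degree $g'$, and the converse follows from the Riemann-Roch theorem. By adjunction, the condition means that
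$$
L\otimes\delta\cong\phi^*A\otimes\mathcal O_C(D)
$$
for an effective Cartier divisor $D$ of degree $g-1-2g'=m$. The divisors supported on $C^\circ$ are dense among these, as the Hilbert scheme is irreducible. So the support of $Z_\delta$ is a translate of $Y_m$.

We bound the tangent space of $Z_\delta$ at the point given by a simple divisor $D$. Let $E$ be a general effective divisor of degree $g'$ on $B$, and let $M=\mathcal O_C(\phi^*E+D)$. By Lemma~\ref{simple}, $\phi_*M$ is an extension of a general invertible sheaf of degree $g'-2$ by $\mathcal O_B(E)$, so $h^0(M)=1$. The sheaf $\mathcal F(-\phi_*D)$ has degree $2g'$, so there is an effective divisor $E'$ with $E+E'\in|\mathcal F(-\phi_*D)|$. Then $\phi^*E'+\sigma(D)\in|\omega_C\otimes M^\vee|$. The tangent hyperplane of the theta divisor at $M$ is defined by the product of the sections of $M$ and $\omega_C\otimes M^\vee$. This product is the form in $H^0(B,\mathcal F)$ with divisor $E+E'+\phi_*D$.

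All these forms vanish on the tangent space of $Z_\delta$. The system $|\mathcal F(-\phi_*D)|$ has dimension $g'$, and each of its members contains only finitely many $E$. So the divisors $E+E'$ are dense in it, and the forms span a space of dimension $g'+1$. The tangent space therefore has dimension at most $d-g'-1=m=\dim Z_\delta$.
\end{proof}

\section{Gauss map for the base locus}\label{s:gauss}
Let $U\subset(C^\circ)^m$ be the open set of points $x=(x_1,\dots,x_m)$ such that
\begin{enumerate}
\item[(a)] $\phi(x_1),\dots,\phi(x_m)$ are distinct,
\item[(b)] $a_m(x)$ is a nonsingular point of $Y_m$,
\item[(c)] $\phi(x_i)+\phi(x_j)+\sum_{l=1}^m\phi(x_l)\notin|\eta|$ for all $i\neq j$.
\end{enumerate}
It is not empty; for (c) this uses $g'>0$. By Lemma~\ref{abel} the morphism $a_m:U\to Y_m$ is \'etale, and the Gauss map of $Y_m$ sends $a_m(x)$ to the linear subspace
$$
\Psi(x)=\langle\phi(x_1),\dots,\phi(x_m)\rangle\subset\mathbf P^{d-1}.
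$$
Since $B$ spans $\mathbf P^{d-1}$ and $m<d$, a given point of $\mathbf P^{d-1}$ does not lie in the span of $m$ or fewer general points of $B$.

\begin{lemma}\label{stab}
No nonzero point of $Q(k)$ preserves $Y_m$ by translation. The scheme-theoretic stabilizer of $P\cap\Bs|\mathcal L_\delta|$ in $P$ is $K(P)$.
\end{lemma}
\begin{proof}
Assume that $z+Y_m=Y_m$. For general $x\in U$ there is $x'\in U$ with $z+a_m(x)=a_m(x')$, and then $\Psi(x)=\Psi(x')$. Any $m+1$ distinct points of $B$ are independent, so after a permutation $x'_i\in\{x_i,\sigma(x_i)\}$ for all $i$. Hence, for some subset $I$ of the indices, the equality
$$
z=\sum_{i\in I}\bigl(a(\sigma(x_i))-a(x_i)\bigr)
$$
holds on a dense set of points $x$, and so for all $x$. By Lemma~\ref{abel}~(3) either $I$ is empty or $\sigma=\mathrm{id}$. In both cases $z=0$.

The Lie algebra of the stabilizer of $Z_\delta$ in $Q$ lies in the tangent space of $Z_\delta$ at every point. As $Z_\delta$ is generically reduced, its projectivization lies in $\Psi(x)$ for general $x$, so the Lie algebra is zero. Thus the stabilizer of $Z_\delta$ is the trivial group scheme. The second assertion follows from \eqref{Z}, because $\lambda$ is faithfully flat.
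\end{proof}

\begin{lemma}\label{vertical}
Assume that $m\geq2$. Let $F\subset U$ be a prime divisor, and assume that there is a point $t\in\mathbf P^{d-1}$ with $t\in\Psi(x)$ for all $x\in F$. Then one of the coordinates $x_i$ is constant on $F$.
\end{lemma}
\begin{proof}
Let $p_i:(C^\circ)^m\to(C^\circ)^{m-1}$ be the projection which forgets $x_i$. If $p_i|_F$ is not dominant, then the closure of $F$ is a union of fibers of $p_i$. If this holds for all indices but one, then the remaining coordinate is constant on $F$. So we suppose that $p_1|_F$ and $p_2|_F$ are dominant, hence generically finite, and we derive a contradiction.

Let $x\in F$ be general, and set $G=\phi(x_3)+\dots+\phi(x_m)$. The points of $G$ are general on $B$, so $t\notin\langle G\rangle$. The fiber through $x$ of the projection from $F$ to the last $m-2$ factors contains an irreducible curve through $x$. Neither of the first two coordinates is constant on this curve, since the fibers of $p_1|_F$ and $p_2|_F$ through $x$ are finite. We take two general points $x',x''$ on it and set
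$$
E=\phi(x_1)+\phi(x_2),\quad E'=\phi(x'_1)+\phi(x'_2),\quad E''=\phi(x''_1)+\phi(x''_2).
$$
The divisor $E+E'+E''+G$ is reduced. The point $t$ lies in $\langle E+G\rangle\cap\langle E'+G\rangle$ but not in $\langle G\rangle$, so the $n$ points of $E+E'+G$ are dependent. The same holds for the other two pairs. By Lemma~\ref{F} the three divisors
$$
E+E'+G,\qquad E+E''+G,\qquad E'+E''+G
$$
belong to $|\eta|$. Adding the first two and subtracting the third, we get $2E+G\in|\eta|$. This contradicts (c).
\end{proof}

\section{Key Propositions}\label{s:key}
The first proposition holds for any double covering with $n\geq3$.

\begin{proposition}\label{summand}
Let $\Gamma,V\subset Q$ be irreducible closed subvarieties of dimension $1$ and $m-1$ respectively. If $\Gamma+V$ is a dense subset of a translate of $Y_m$, then $\Gamma$ is a translate of $Y_1$.
\end{proposition}
\begin{proof}
The case $m=1$ is clear. We assume that $m\geq2$ and, after translating $V$, that $\Gamma+V\subset Y_m$. For a nonsingular point $\gamma\in\Gamma$, let $t_\gamma\in\mathbf P^{d-1}$ be the tangent direction of $\Gamma$ at $\gamma$, and let
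$$
F_\gamma=U\cap a_m^{-1}(\gamma+V).
$$
Since $a_m|_U$ is \'etale over $Y_m$, every component of $F_\gamma$ is a prime divisor on $U$. If $x\in F_\gamma$ and $a_m(x)=\gamma+v$ with $v\in V$, then the curve $\Gamma+v\subset Y_m$ passes through $a_m(x)$, so $t_\gamma\in\Psi(x)$. By Lemma~\ref{vertical}, on each component of $F_\gamma$ some coordinate has a constant value $c\in C^\circ$. The image of this component is dense in $a(c)+Y_{m-1}$, and by comparing dimensions we get
\begin{equation}\label{pair}
\gamma+V=a(c)+Y_{m-1}.
\end{equation}

The union of the sets $F_\gamma$ is dense in $U$, so infinitely many values $c$ occur. If $(\gamma,c)$ and $(\gamma',c')$ satisfy \eqref{pair}, then the translation by $(\gamma-a(c))-(\gamma'-a(c'))$ preserves $Y_{m-1}$, and hence $Y_m$. By Lemma~\ref{stab} the point $z=\gamma-a(c)$ is independent of the pair. So the irreducible curves $\Gamma$ and $z+Y_1$ have infinitely many common points.
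\end{proof}

The other two propositions concern nonsingular coverings.

\begin{proposition}\label{tangent}
Let $\phi\in\mathcal R(k)$. If a deformation of $\phi$ over $k[\epsilon]/(\epsilon^2)$ induces the trivial deformation of $P$, then it is trivial.
\end{proposition}
\begin{proof}
Let $\phi_\epsilon:C_\epsilon\to B_\epsilon$ be the deformation, and let $\xi\in H^1(C,T_C)$ be the class of the extension
$$
0\longrightarrow\mathcal O_C\longrightarrow\Omega^1_{C_\epsilon/k}|_C\longrightarrow\omega_C\longrightarrow0.
$$
The deformation of $Q=P^\vee$ is also trivial, so $a$ extends to a $k$-morphism $C_\epsilon\to Q$. Hence every form in $H^0(B,\mathcal F)$ lifts to the middle term, and its cup product with $\xi$ is zero. By Serre duality, $\xi$ annihilates the image of
\begin{equation}\label{mult}
H^0(B,\mathcal F)\otimes H^0(C,\omega_C)\longrightarrow H^0(C,\omega_C^{\otimes2}).
\end{equation}

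We show that \eqref{mult} is surjective. We have $\phi_*(\omega_C^{\otimes2})=\mathcal F\otimes\phi_*\omega_C$ and $H^1(\mathcal F)=0$. By \eqref{omega} it is enough to prove the surjectivity of
$$
H^0(\mathcal F)\otimes H^0(\mathcal F)\to H^0(\mathcal F^{\otimes2}),\qquad
H^0(\mathcal F)\otimes H^0(\omega_B)\to H^0(\mathcal F\otimes\omega_B).
$$
The first map is surjective because $\deg\mathcal F\geq2g'+1$ (\cite[Theorem~6]{Mu1}). For the second, let $E$ be a general effective divisor of degree $\deg\mathcal F-g'-1\geq g'$. Then $A=\mathcal F(-E)$ is a general invertible sheaf of degree $g'+1$, so it is a nonspecial pencil without base points. By the base point free pencil trick, the map
$$
H^0(A)\otimes H^0(\omega_B)\longrightarrow H^0(A\otimes\omega_B)
$$
has kernel $H^0(\omega_B\otimes A^\vee)=0$. Both sides have dimension $2g'$, so the image of the second map contains all sections which vanish on $E$. This image also surjects onto $H^0((\mathcal F\otimes\omega_B)|_E)$, because $H^1(A)=0$ and some section of $\omega_B$ has no zero on $E$.

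Therefore $\xi=0$, and $C_\epsilon$ is the trivial deformation. The involution $\sigma_\epsilon:y\mapsto s-y$ of $\phi_\epsilon$ is constant, since $H^0(C,T_C)=0$. As $\phi$ is separable, $2y-s$ is nonzero modulo $\epsilon$, so it is not a zero divisor. Hence a local function $u+vy$ is invariant only if $v=0$, which means that $B_\epsilon=C_\epsilon/\sigma_\epsilon$. So $\phi_\epsilon$ is trivial.
\end{proof}

\begin{proposition}\label{reduction}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. Let $(\mathcal P,\lambda)\in\mathcal A(R)$. Assume that its generic fiber is the Prym variety of $(\phi:C\to B)\in\mathcal R(K)$, and that its special fiber is the Prym variety of $(\phi_0:C_0\to B_0)\in\mathcal R(k)$. Then, after a finite extension of $K$, the covering $\phi$ extends to an object of $\mathcal R(R)$.
\end{proposition}
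\begin{proof}
Let $\mathcal Q$ be the dual abelian scheme of $\mathcal P$. After a finite extension, we may assume that $x_0$ and $\delta$ are defined over $K$, and that the support of $Z_\delta$ is $z+Y_m(\phi)$ with $z\in\mathcal Q(K)=\mathcal Q(R)$. Let $X\subset\mathcal Q$ be the scheme-theoretic closure of $a(C)\cong C$. It is flat over $R$. We will show that its special fiber $X_k$ is isomorphic to $C_0$.

Since $\mathcal P$ is regular, $\mathcal L_\delta$ extends to an invertible sheaf $\mathcal L$ on $\mathcal P$, and $\mathcal L$ represents $\lambda$. On both fibers it is ample and has no higher cohomology. So the formation of its base locus commutes with passing to the fibers. By \eqref{Z} and Lemma~\ref{base}, the image of this base locus under $\lambda$ is a closed subset $\mathcal Z\subset\mathcal Q$ whose generic fiber is $z+Y_m(\phi)$ and whose special fiber is a translate of $Y_m(\phi_0)$.

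Let $\mathcal Y\subset\mathcal Q$ be the image under addition of the $m$-fold product $X\times_R\dots\times_RX$. This product is proper and flat over $R$, so $\mathcal Y$ is the closure of $Y_m(\phi)$. Hence $z+\mathcal Y\subset\mathcal Z$, and the special fiber $\mathcal Y_k=X_k+\dots+X_k$ has dimension $m$. So there are reduced irreducible components $\Gamma_1,\dots,\Gamma_m$ of $X_k$, not necessarily distinct, whose sum has dimension $m$. This sum is a translate of $Y_m(\phi_0)$, and $\Gamma_2+\dots+\Gamma_m$ has dimension $m-1$. By Proposition~\ref{summand}, $\Gamma_1$ is a translate of $a(C_0)\cong C_0$.

We compare Hilbert polynomials. The kernel of $\lambda$ is flat over $R$ and its generic fiber is killed by $2$. So there is an isogeny $\lambda':\mathcal Q\to\mathcal P$ with $\lambda'\circ\lambda=2$, and $\mathcal N=\lambda'^*\mathcal L$ is relatively ample. For either of the two coverings we have the numerical equivalence
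$$
4\Theta_C\equiv q^*\mathcal N+2N^*\Theta_B
$$
on $J(C)$, where $\Theta_C$ and $\Theta_B$ are the theta divisors. Indeed, both sides pull back to $4\mathcal L\boxtimes8\Theta_B$ on $P\times J(B)$, by the proof of Lemma~\ref{span}. Intersecting with the curve $C\subset J(C)$, we get $\deg a^*\mathcal N=4g-4g'=4d$. Thus $a(C)$ and $\Gamma_1$ have the same Hilbert polynomial $4dl+1-g$ in the variable $l$. By flatness it is also the Hilbert polynomial of $X_k$. Since $\Gamma_1$ is a closed subscheme of $X_k$, we conclude that $X_k=\Gamma_1$ as schemes.

So $X$ is a smooth proper curve of genus $g\geq2$ over $R$. By the uniqueness of such a model, $\sigma$ extends to an involution of $X$. The quotient of a smooth projective curve over a discrete valuation ring by a finite group is smooth, whatever the order of the group is (\cite[Proposition~10.3.48]{Li}). The morphism $X\to X/\sigma$ is a finite surjection of regular schemes, so it is locally free of degree $2$. It is the required extension of $\phi$.
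\end{proof}

\end{document}
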